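# Gaussian complex zeros from moderate to large deviations: closing the logarithmic gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsirelson proved a moderate deviation principle for smooth linear statistics of the zeros of the Gaussian entire function. At spatial scale $r$ it covers deviations $1/r\ll x\ll 1/\log^2r$. We determine the logarithmic tail asymptotics, with the exact constant, in the whole range $1/r\ll x\ll r^2$. The tail is Gaussian for $x\ll1$, follows a large deviation principle of speed $r^2$ for $x\asymp1$, and is exponential with an explicit rate for $1\ll x\ll r^2$. We also remove the logarithmic gap for general functions of Gaussian fields with bounded covariance operator. For Tsirelson's class of splittable processes, in contrast, we show that the gap is necessary.

## 1. Introduction

Let $g,g_0,g_1,\dots$ be independent standard complex Gaussian variables and $\psi(z)=\sum_k g_kz^k/\sqrt{k!}$. Let $m$ be Lebesgue measure on $\mathbb C$ and $dA=dm/\pi$. For real $h\in C_c^2(\mathbb C)$, $h\not\equiv0$, put
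$$Z_r(h)=\sum_{\psi(z)=0}h(z/r)-r^2\int h\,dA,\qquad v_h=\frac{\zeta(3)}{16\pi}\int(\Delta h)^2dm .$$
Throughout, $\mathcal K(Y)=\log\mathbb Ee^Y$.

### Previous results

Sodin and Tsirelson [ST] proved that $rZ_r(h)$ converges in law to $N(0,v_h)$. Tsirelson [T1] proved that, as $r\to\infty$,
$$\frac{\mathcal K(\lambda r^2Z_r(h))}{r^2\lambda^2}\to\frac{v_h}2\qquad\text{if }\lambda\log^2r\to0,\tag{1}$$
and hence
$$\log\mathbb P(Z_r(h)\ge x)\sim-\frac{r^2x^2}{2v_h}\qquad\text{if }\frac1r\ll x\ll\frac1{\log^2r}.\tag{2}$$
He deduced this from a theorem on *splittable* random fields. His later series [T2] extends that theorem to $\mathbb R^d$, with the restriction $\lambda\log^dr\to0$, and reproves (1) and (2) in the same range. In Part II he asks whether this logarithmic gap is "a phenomenon or a drawback of my approach".

To my knowledge, (2) is the widest range in which the exact logarithmic asymptotics was known. For macroscopic deviations $x\asymp r^2$, where the speed is $r^4$, see the large deviation principle for polynomials in [ZZ] and the deviation bounds in [GN]. The number of zeros in a disc is a different problem, treated in [NSV, GN].

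### New results

Let $\gamma$ be Euler's constant and put
$$\xi(z)=e^{-|z|^2/2}\psi(z),\qquad L(w)=\log|w|^2+\gamma,\qquad X(f)=\int f\,L(\xi)\,dA.$$
Here $f$ is a *weight*, meaning a bounded measurable real function of bounded support. Write $f_r(z)=f(z/r)$ and $\|f\|_2^2=\int f^2dA$. We have $\mathbb EL(g)=0$. Since the zero counting measure is $\frac1{2\pi}\Delta\log|\psi|$,
$$r^2Z_r(h)=X(f_r)\quad\text{for } f=\tfrac14\Delta h.\tag{3}$$

**Theorem 1 (exponential moments).**

(a) If $\operatorname{ess\,inf}f>-1$, then $\mathcal K(X(f))\le\int\big(\log\Gamma(1+f)+\gamma f\big)\,dA$.

(b) There are absolute constants $c,C>0$ such that every weight with $\|f\|_\infty\le c$ satisfies
$$\big|\mathcal K(X(f))-\tfrac12\operatorname{Var}X(f)\big|\le C\|f\|_\infty^{1/3}\|f\|_2^2 .$$
In particular, the limit (1) holds as $r\to\infty$ and $\lambda\to0$, with no relation between $r$ and $\lambda$.

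(c) There is a convex function $\Lambda:\mathbb R\to[0,\infty]$ such that
$$\lim_{r\to\infty}r^{-2}\,\mathcal K(X(f_r))=\int\Lambda(f)\,dA$$
for every weight with $\operatorname{ess\,inf}f\ne-1$. It satisfies $\Lambda(s)=\frac12\zeta(3)s^2+O(|s|^{7/3})$ near $0$, $\Lambda(s)=\infty$ for $s<-1$, and
$$(1+s)\log(1+s)-s\le\Lambda(s)\le\log\Gamma(1+s)+\gamma s\qquad(s>-1).$$

**Theorem 2 (tails).** Define
$$t_h=\frac4{\max(-\Delta h)},\qquad I_h(x)=\sup_{0\le t<t_h}\Big\{tx-\int\Lambda\big(\tfrac t4\Delta h\big)\,dA\Big\}\quad(x\ge0).$$
If $r\to\infty$, $rx\to\infty$ and $x/r^2\to0$, then
$$\boxed{\ \log\mathbb P(Z_r(h)\ge x)=-(1+o(1))\,r^2I_h(x).\ }$$
The function $I_h$ is convex, continuous and strictly increasing, and
$$I_h(x)\sim\frac{x^2}{2v_h}\quad(x\to0),\qquad I_h(x)\sim\frac{4x}{\max(-\Delta h)}\quad(x\to\infty).$$

Thus (2) holds for all $1/r\ll x\ll1$. Applying the theorem to $\pm h$ gives a full large deviation principle for $Z_r(h)$ at speed $r^2$.

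Neither end of the range can be included in general. At $x\asymp1/r$ the central limit theorem governs the tail. If $h\le0$, the probability vanishes for $x>r^2\int|h|\,dA$.

The removal of the gap uses neither analyticity nor stationarity. Let $(T,\mu)$ be a $\sigma$-finite measure space, and let $G(z)=\sum_j\theta_j\mathbf e_j(z)$, where the $\theta_j$ are independent $N(0,1)$ and the $\mathbf e_j:T\to\mathbb R^d$ are measurable. We always take jointly measurable versions of random fields. Assume
$$\sum_j\mathbf e_j(z)\mathbf e_j(z)^{\mathsf T}=\mathrm{Id}\quad(z\in T),\qquad\int\Big|\sum_ju_j\mathbf e_j\Big|^2d\mu\le\sum_ju_j^2\quad(u\in\ell^2).\tag{4}$$
This says that each $G(z)$ is distributed as a standard normal vector $N$, and that the covariance operator has norm at most $1$. After normalization, it covers every stationary Gaussian field on $\mathbb R^n$ or $\mathbb Z^n$ with bounded spectral density. In this setting a weight is a bounded measurable function vanishing off a set of finite measure.

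**Theorem 3 (general Gaussian fields).** Assume (4). Let $\phi$ be measurable with $\mathbb E\phi(N)=0$ and $\mathbb Ee^{a|\phi(N)|}<\infty$ for some $a>0$. Put $S(f)=\int f\phi(G)\,d\mu$. Then
$$\big|\mathcal K(S(f))-\tfrac12\operatorname{Var}S(f)\big|\le\omega(\|f\|_\infty)\,\|f\|_2^2,$$
where $\omega$ takes values in $[0,\infty]$, depends only on $\phi$, and $\omega(0+)=0$.

Consequently, suppose $\sigma_n^2=\operatorname{Var}S(f_n)\ge c\|f_n\|_2^2>0$, $c_n\to\infty$ and $c_n\|f_n\|_\infty/\sigma_n\to0$. Then $\log\mathbb P(S(f_n)\ge c_n\sigma_n)\sim-c_n^2/2$.

The corresponding result in [T2, Part V] has the logarithmic gap. It also needs polynomial decay of a kernel and a regularity condition on $\phi$.

Finally, a centered stationary process $(Y_t)_{t\in\mathbb R}$ with $\mathbb Ee^{|Y_0|}<\infty$ is *splittable* [T1] if it has copies $Y^0,Y^-,Y^+$, with $Y^-$ and $Y^+$ independent, such that
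$$\mathbb E\exp\Big(\int_{-\infty}^0|Y^-_t-Y^0_t|\,dt+\int_0^\infty|Y^+_t-Y^0_t|\,dt\Big)<\infty .\tag{5}$$
For $f\in C_c(\mathbb R)$ put $Y(f_r)=\int f(t/r)Y_t\,dt$. Tsirelson proved that $\mathcal K(\lambda Y(f_r))/(r\lambda^2)\to\frac12\sigma^2\|f\|_2^2$ if $\lambda\log r\to0$, where $\sigma^2$ is the asymptotic variance. For $\sigma>0$ he deduced that $c^{-2}\log\mathbb P(Y(f_r)\ge c\sigma\|f\|_2\sqrt r)\to-\frac12$ if $1\ll c\ll\sqrt r/\log r$. Both restrictions are sharp.

**Theorem 4 (the gap is necessary for splittable processes).** There is a bounded splittable process $Y$ with $\sigma>0$ such that the following hold as $r\to\infty$, for every nonzero $f\ge0$ in $C_c(\mathbb R)$.

(a) If $\lambda\to0$ and $\lambda\log r\ge C_f$, where $C_f$ is a constant, then $\mathcal K(\lambda Y(f_r))/(r\lambda^2)\to\infty$.

(b) If $\sqrt r/\log r\ll c\ll\sqrt r$, then $c^{-2}\log\mathbb P(Y(f_r)\ge c\sigma\|f\|_2\sqrt r)\to0$.

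This answers Tsirelson's question in dimension one. We do not decide whether the power $d$ in $\log^dr$ is sharp for splittable fields when $d\ge2$.

## 2. Gaussian inequalities

We use two standard tools. The first is Hölder's inequality in the two-sided form of [T1, §1]. For conjugate $p,q>1$,
$$p\,\mathcal K(Y_1/p)-(p-1)\,\mathcal K\Big(\frac{-Y_2}{p-1}\Big)\le\mathcal K(Y_1+Y_2)\le\frac{\mathcal K(pY_1)}p+\frac{\mathcal K(qY_2)}q.\tag{6}$$

The second is the Gärtner–Ellis theorem [DZ, Theorem 2.3.6]. Suppose $a_n\to\infty$ and $\mathcal K(tY_n)/a_n$ converges for all real $t$ to a finite differentiable function. Then $Y_n/a_n$ satisfies the large deviation principle at speed $a_n$, and the rate is the Legendre transform of that function.

The next lemma is a continuous Gaussian form of the geometric Brascamp–Lieb inequality; see [Ba, CDP, KLS]. We include a proof, in the spirit of [Le].

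**Lemma 5.** Assume (4). If $\mu(D)<\infty$ and $\int_D\mathbb E|\Phi(z,N)|\,d\mu<\infty$, then
$$\mathcal K\Big(\int_D\Phi(z,G(z))\,d\mu\Big)\le\int_D\mathcal K(\Phi(z,N))\,d\mu .$$

*Proof.* First let $\Phi$ be bounded. Replace the $\theta_j$ by independent Brownian motions $B_j(t)$. For each $z$ this gives a standard Brownian motion $G_t(z)$ in $\mathbb R^d$. For $t<1$ put
$$U_z(t,y)=\mathcal K\big(\Phi(z,y+\sqrt{1-t}\,N)\big),\qquad a_t(z)=\nabla U_z(t,G_t(z)).$$
Then $|a_t|\le C(1-t)^{-1/2}$ and $\partial_tU_z+\frac12\Delta U_z=-\frac12|\nabla U_z|^2$. Itô's formula and the stochastic Fubini theorem give
$$\int_D\big[U_z(t,G_t(z))-U_z(0,0)\big]d\mu=M_t-\frac12\int_0^t\!\!\int_D|a_s|^2\,d\mu\,ds,$$
where $M_t=\sum_j\int_0^t\big(\int_Da_s\cdot\mathbf e_j\,d\mu\big)\,dB_j(s)$.

The dual form of the inequality in (4) is $\sum_j(\int a\cdot\mathbf e_j\,d\mu)^2\le\int|a|^2d\mu$. So the right side is at most $M_t-\frac12\langle M\rangle_t$, and its exponential has mean at most $1$. As $t\uparrow1$, martingale convergence gives $U_z(t,G_t(z))\to\Phi(z,G_1(z))$ boundedly. This proves the bounded case.

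In general we may assume that the right side of the lemma is finite. Let $\Phi_n$ be $\Phi$ truncated at $\pm n$. Apply Fatou's lemma on the left. On the right use $\mathbb Ee^{\Phi_n}\le\mathbb Ee^{\Phi}+e^{-n}$ and monotone convergence. ∎

**Lemma 6.** Assume (4). Let $\phi$ be smooth and bounded with bounded derivatives, and let $F=\int f\phi(G)\,d\mu$. If $\|f\|_\infty\sup\|\nabla^2\phi\|\le\eta<1$, then
$$\frac{\operatorname{Var}F}{2(1+\eta)}\le\mathcal K(F-\mathbb EF)\le\frac{\operatorname{Var}F}{2(1-\eta)}.$$

*Proof.* By bounded convergence we may replace $G$ by $\sum_{j\le n}\theta_j\mathbf e_j$. Then $F$ is a smooth function on $\mathbb R^n$, and its Hessian has norm at most $\eta$ by (4).

Let $B$ be Brownian motion in $\mathbb R^n$. The Boué–Dupuis formula [BD] states that
$$\mathcal K(F(B_1))=\sup_u\mathbb E\Big[F(B_1+U_1)-\frac12\int_0^1|u_t|^2dt\Big],\qquad U_t=\int_0^tu_s\,ds,$$
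where $u$ ranges over square-integrable progressively measurable processes.

Put $F_t(y)=\mathbb EF(y+B_{1-t})$ and $v_t=\nabla F_t(B_t)$. Itô's formula gives $\mathbb E\int_0^1|v_t|^2dt=\operatorname{Var}F$ and
$$\mathbb EF(B_1+U_1)-\mathbb EF(B_1)=\mathbb E\int_0^1u_t\cdot\nabla F_t(B_t+U_t)\,dt .$$
Since $\nabla F_t$ is $\eta$-Lipschitz, replacing $\nabla F_t(B_t+U_t)$ by $v_t$ changes the last integral by at most
$$\eta\int_0^1|u_t|\int_0^t|u_s|\,ds\,dt\le\frac\eta2\int_0^1|u_t|^2dt .$$
Thus $\mathcal K(F-\mathbb EF)$ lies between the two numbers
$$\sup_u\mathbb E\int_0^1\Big(u_t\cdot v_t-\frac{1\pm\eta}2|u_t|^2\Big)dt=\frac{\operatorname{Var}F}{2(1\pm\eta)}.\qquad∎$$

## 3. Proof of Theorem 3 and of Theorem 1(a), (b)

Suppose $\phi=\phi_1+\phi_2$, with both parts centered, where:

- $\phi_1$ is as in Lemma 6, with $\|\nabla^2\phi_1\|\le M$;
- $\mathcal K(s\phi_2(N))\le\beta^2s^2$ for $|s|\le s_0$, with $0<\beta\le1$.

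Write $S(f)=S_1+S_2$ accordingly. Suppose that $\varepsilon=\|f\|_\infty$ satisfies $2\varepsilon\le\beta s_0$ and $4M\varepsilon\le1$. Lemma 5 gives
$$\mathcal K(tS_2)\le\beta^2t^2\|f\|_2^2\qquad(|t|\le2/\beta).$$
Letting $t\to0$ shows that $\operatorname{Var}S_2\le2\beta^2\|f\|_2^2$. In the same way $\operatorname{Var}S(f)\le\mathbb E\phi(N)^2\,\|f\|_2^2$. Hence $|\operatorname{Var}S_1-\operatorname{Var}S(f)|\le C_\phi\beta\|f\|_2^2$.

Apply (6) with $p=1+\beta$, so that $q\le2/\beta$. The terms involving $S_2$ are at most $2\beta\|f\|_2^2$. Lemma 6 applies to $pS_1$ and $S_1/p$ with $\eta=2M\varepsilon$. We obtain
$$\big|\mathcal K(S(f))-\tfrac12\operatorname{Var}S(f)\big|\le C_\phi(\beta+M\varepsilon)\|f\|_2^2.\tag{7}$$

Such a decomposition exists for every $\beta$. Indeed, by density in $L^2$ we can choose $\phi_1$ with $\mathbb E\phi_2(N)^2\le\beta^2$. A suitable $s_0$ then exists because $\phi_2(N)$ has an exponential moment. Letting $\varepsilon\to0$ and then $\beta\to0$ in (7) proves the first part of Theorem 3.

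That part gives $c_n^{-2}\mathcal K(tc_nS(f_n)/\sigma_n)\to t^2/2$ for each real $t$. The second part follows by Gärtner–Ellis. ∎

We now specialize to $\xi=\sum_k g_ke_k$, where $e_k(z)=z^ke^{-|z|^2/2}/\sqrt{k!}$. The $e_k$ are orthonormal in $L^2(dA)$, and $\sum_k|e_k|^2=1$. So $G=\sqrt2\,\xi$ satisfies (4) with $\mu=A$, $\mathbb R^2=\mathbb C$, and the family $\{e_k,ie_k\}$.

Since $\mathbb E|g|^{2s}=\Gamma(1+s)$, Lemma 5 gives Theorem 1(a).

For (b), take a smooth $\chi_n$ that equals the identity on $[-n,n]$, has $\chi_n'=0$ off $[-n-1,n+1]$, and satisfies $0\le\chi_n'\le1$ and $|\chi_n''|\le C$. Let $\phi_1$ be $\chi_n\circ L$, centered. Then $M\le Ce^n$.

The variable $R=L(g)-\chi_n(L(g))$ satisfies $|R|\le(|L(g)|-n)_+$, and $\mathbb P(|L(g)|>y)\le Ce^{-y}$. Therefore, for $|s|\le\frac12$,
$$\mathcal K(s(R-\mathbb ER))\le\mathbb E(e^{sR}-1-sR)\le s^2\,\mathbb E\big[R^2e^{|R|/2}\big]\le Ce^{-n}s^2 .$$
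So we may take $\beta=Ce^{-n/2}$ and $s_0=\frac12$. Choosing $e^{-n}=\varepsilon^{2/3}$ in (7) proves the inequality in (b).

It is known [NS] that $\operatorname{Cov}(L(\xi(z)),L(\xi(w)))=\sum_{k\ge1}k^{-2}e^{-k|z-w|^2}$. This kernel has $dA$-integral $\zeta(3)$, so
$$r^{-2}\operatorname{Var}X(f_r)\to\zeta(3)\|f\|_2^2.\tag{8}$$
For $f=\frac14\Delta h$ the limit is $v_h$. Applying the inequality to $\lambda f_r$ and using (3) completes (b). ∎

## 4. Lipschitz functions of the field

**Proposition 7.** Let $\phi:\mathbb C\to\mathbb R$ be radial and Lipschitz. There is a finite convex function $\Lambda^\phi$ on $\mathbb R$, with $\Lambda^\phi(0)=0$, such that the following hold for every weight $f$. Put $S_r=\int f_r\,\phi(\xi)\,dA$.

(i) $r^{-2}\mathcal K(S_r)\to\int\Lambda^\phi(f)\,dA$.

(ii) Suppose $\Theta(t)=ty-\int\Lambda^\phi(tf)\,dA$ is less than $J$ on $[-T,T]$ and negative at $\pm T$. Then for every $\kappa>0$,
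$$\liminf_{r\to\infty}r^{-2}\log\mathbb P\big(S_r>(y-\kappa)r^2\big)\ge-J .$$

*Proof.* We approximate by independent blocks, as is classical for Gaussian processes [DV]. Let $W$ be complex white noise with control measure $A$. We may write
$$\xi(z)=\int\Pi(z,w)\,W(dw),\qquad\Pi(z,w)=\sum_k e_k(z)\overline{e_k(w)}=e^{-|z-w|^2/2+i\operatorname{Im}z\bar w}.$$

**Step 1: a concentration estimate.** Let $k$ be a kernel with $|k|\le|\Pi|$. Put $\eta(z)=\int k(z,w)W(dw)$ and $\rho(z)=\int|k(z,w)|\,dA(w)\le2$. We claim that for bounded $D$ and $b\ge0$,
$$\mathcal K\Big(b\int_D|\eta|\,dA\Big)\le C(b+b^2)\int_D\sqrt\rho\,dA.\tag{9}$$

Since $|k|\le1$, the mean of $\int_D|\eta|\,dA$ is at most $\int_D\sqrt\rho\,dA$. Its Lipschitz constant under $L^2$ shifts of $W$ is at most $\|\tau\|_2$, where $\tau(w)=\int_D|k(z,w)|\,dA(z)\le2$. Also $\|\tau\|_2^2\le2\int_D\rho\,dA$. Now (9) follows from the Gaussian concentration inequality $\mathcal K(F-\mathbb EF)\le\frac12\operatorname{Lip}(F)^2$.

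**Step 2: independent blocks.** Tile the plane by a grid of squares of side $\ell$, and let $Q(z)$ be the square containing $z$. Put
$$\xi^\ell(z)=\int_{Q(z)}\Pi(z,w)\,W(dw),\qquad Y_Q=\int_Q\phi(\xi^\ell)\,dA .$$
The $Y_Q$ are independent. They are identically distributed because $\phi$ is radial and
$$\Pi(z+a,w+a)=e^{i\operatorname{Im}z\bar a}\,\Pi(z,w)\,e^{-i\operatorname{Im}w\bar a}.$$
This identity also shows that $|\xi|$ is stationary.

Let $\Lambda^{(\ell)}(s)=\mathcal K(sY_Q)/A(Q)$. By (9) and Jensen's inequality, $|\Lambda^{(\ell)}(s)|\le C_\phi(|s|+s^2)$ uniformly in $\ell$. These functions are smooth and convex. Hence they converge locally uniformly, along a sequence $\ell\to\infty$, to a finite convex function $\Lambda^\phi$. From now on $\ell$ belongs to this sequence.

Let $\bar f_r$ be equal, on each square, to the mean of $f_r$ over that square. For fixed $\ell$ we have $\int|f_r-\bar f_r|\,dA=o(r^2)$. This is clear for continuous $f$, and follows in general by approximation in $L^1$. Put $S_r^\ell=\int\bar f_r\,\phi(\xi^\ell)\,dA$. By independence,
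$$r^{-2}\mathcal K(tS_r^\ell)=r^{-2}\int\Lambda^{(\ell)}(t\bar f_r)\,dA\longrightarrow\int\Lambda^{(\ell)}(tf)\,dA.\tag{10}$$

**Step 3: the error.** We claim that for every $b>0$,
$$\limsup_{r\to\infty}r^{-2}\,\mathcal K\big(b|S_r-S_r^\ell|\big)\le C_{f,\phi}\,(b+b^2)/\ell.\tag{11}$$
Let $D$ be the union of the squares that meet the support of $f_r$. Then
$$|S_r-S_r^\ell|\le\int|f_r-\bar f_r|\,|\phi(\xi)|\,dA+C\int_D|\xi-\xi^\ell|\,dA .$$
By Cauchy–Schwarz we may treat the two terms separately.

By Lemma 5 and convexity, the first contributes at most $C_b\int|f_r-\bar f_r|\,dA=o(r^2)$.

For the second use (9) with $k(z,w)=\Pi(z,w)1_{w\notin Q(z)}$. Here $\rho(z)\le2e^{-\operatorname{dist}(z,\partial Q(z))^2/2}$, so $\int_D\sqrt\rho\,dA\le CA(D)/\ell$. This proves (11).

**Step 4: conclusion.** Apply (6) to $S_r=S_r^\ell+(S_r-S_r^\ell)$, use (10) and (11), and let $\ell\to\infty$. All limit points of $r^{-2}\mathcal K(S_r)$ lie between $p\int\Lambda^\phi(f/p)\,dA$ and $p^{-1}\int\Lambda^\phi(pf)\,dA$. Letting $p\downarrow1$ gives (i).

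For (ii), put $\Theta^{(\ell)}(t)=ty-\int\Lambda^{(\ell)}(tf)\,dA$. For large $\ell$ it satisfies the same hypotheses as $\Theta$. It is concave and vanishes at $0$, so it is negative outside $[-T,T]$. Hence $\sup_{\mathbb R}\Theta^{(\ell)}<J$.

The limit in (10) is finite and differentiable in $t$. So Gärtner–Ellis gives
$$\mathbb P\big(S^\ell_r>(y-\kappa/2)r^2\big)\ge e^{-(J+o(1))r^2}.$$
Take $b=2(J+2)/\kappa$ in (11), and take $\ell$ large. For large $r$ we then have $\mathbb P(|S_r-S_r^\ell|>\kappa r^2/2)\le e^{-(J+1)r^2}$. This proves (ii). ∎

## 5. The logarithm: proof of Theorem 1(c)

We smooth the singularity with an independent Gaussian component, a device also used in [T1, §3]. The key step is to apply Lemma 5 *conditionally*, which leaves an error that is a bounded function of the field.

For $0<\delta<1$ write $\xi=\sqrt{1-\delta}\,\xi'+\sqrt\delta\,\xi''$, where $\xi',\xi''$ are independent copies of $\xi$. Put
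$$L_\delta(w)=\mathbb EL\big(\sqrt{1-\delta}\,w+\sqrt\delta\,g\big),\qquad X_\delta(f)=\int fL_\delta(\xi')\,dA=\mathbb E[X(f)\mid\xi'].$$
The function $L_\delta$ is radial and centered. It is Lipschitz, because $|\nabla L|=2/|w|$ has bounded Gaussian convolution. Let $\Lambda_\delta=\Lambda^{L_\delta}$. By Proposition 7(i),
$$\Lambda_\delta(s)=\lim_{r\to\infty}r^{-2}\,\mathcal K\big(X_\delta(s1_{|z|<r})\big)\ge0.$$

Conditional Jensen gives $\mathcal K(X_\delta(f))\le\mathcal K(X(f))$. For $\delta_1<\delta_2$, the function $L_{\delta_2}$ is a smoothing of $L_{\delta_1}$ of the same kind, so the same argument gives $\Lambda_{\delta_2}\le\Lambda_{\delta_1}$. **Define** $\Lambda=\lim_{\delta\downarrow0}\Lambda_\delta$.

This function is convex, and Theorem 1(a) gives $\Lambda(s)\le\log\Gamma(1+s)+\gamma s$ for $s>-1$. In particular $\Lambda$ is continuous on $(-1,\infty)$. By monotone convergence, every weight satisfies
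$$\liminf_{r\to\infty}r^{-2}\mathcal K(X(f_r))\ge\int\Lambda(f)\,dA.\tag{12}$$

### The matching upper bound

Let $Y_w=\log|w+g|^2-\mathbb E\log|w+g|^2$ and $\mathcal D(s,w)=\mathcal K(sY_w)\ge0$.

**Lemma 8.** For fixed $s>-1$, the function $\mathcal D(s,\cdot)$ is bounded and tends to $0$ at infinity. Moreover $\mathcal D(s,w)\le Cs^2$ for all $w$ and $|s|\le\frac12$.

*Proof.* The functions $|u|^{2s}$ and $\log|u|$ are locally integrable on $\mathbb C$. This gives boundedness for $w$ in bounded sets.

For $|w|\ge1$ we may replace $w+g$ by $1+g/w$ without changing $Y_w$. These variables have uniformly bounded densities on $\{|u|\le\frac12\}$ and uniformly Gaussian tails, and they tend to $1$ as $w\to\infty$. Uniform integrability gives $\mathcal D(s,w)\to0$.

Taking $s=\pm\frac12$ shows that $\sup_w\mathbb Ee^{|Y_w|/2}<\infty$. The last claim now follows from $e^{sy}-1-sy\le4s^2e^{|y|/2}$, valid for $|s|\le\frac12$. ∎

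Put $k_\delta=\sqrt{(1-\delta)/\delta}$. Applying Lemma 5 to $\xi''$, with $\xi'$ fixed, gives
$$\mathbb E\big[e^{X(f)-X_\delta(f)}\mid\xi'\big]\le\exp\int\mathcal D\big(f(z),k_\delta\xi'(z)\big)\,dA(z).\tag{13}$$

Suppose $f$ vanishes off a bounded set $\Omega$ and takes values in $[s_1,s_2]$, where $-1<s_1\le0\le s_2$. Put
$$d_\delta(w)=\mathcal D(s_1,k_\delta w)+\mathcal D(s_2,k_\delta w).$$
By convexity in $s$, we have $\mathcal D(f(z),k_\delta w)\le1_\Omega(z)\,d_\delta(w)$. Using (13), then (6), then Lemma 5, we get
$$\mathcal K(X(f_r))\le\mathcal K\Big(X_\delta(f_r)+\int_{r\Omega}d_\delta(\xi')\,dA\Big)\le\frac{\mathcal K(X_\delta(pf_r))}p+\frac{r^2A(\Omega)}q\,\mathcal K(q\,d_\delta(g)).$$
By Lemma 8 and bounded convergence, $\mathcal K(q\,d_\delta(g))\to0$ as $\delta\to0$. Hence
$$\limsup_{r\to\infty}r^{-2}\mathcal K(X(f_r))\le\frac1p\int\Lambda(pf)\,dA .$$
Let $p\downarrow1$. Together with (12), this proves the limit formula when $\operatorname{ess\,inf}f>-1$. The expansion of $\Lambda$ at $0$ follows from Theorem 1(b) and (8), applied to $s1_{|z|<r}$.

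### The lower bound on $\Lambda$

Let $\mathbb Q$ be a law under which the $g_k$ are independent complex Gaussians with variances $v_k>0$, all but finitely many equal to $1$. Its relative entropy with respect to $\mathbb P$, and the variance of $\xi(z)$ under $\mathbb Q$, are
$$\operatorname{Ent}(\mathbb Q)=\sum_k(v_k-1-\log v_k),\qquad V(z)=e^{-|z|^2}\sum_kv_k\frac{|z|^{2k}}{k!}.\tag{14}$$
Also $\mathbb E_{\mathbb Q}L(\xi(z))=\log V(z)$ and $\mathbb E_{\mathbb Q}L_\delta(\xi(z))=\log((1-\delta)V(z)+\delta)$.

Fix $v>0$. Take $v_k=v$ for $k<r^2$, and $v_k=1$ otherwise. By the law of large numbers for Poisson variables, $V(rz)\to v$ boundedly for $|z|<1$. The inequality $\mathcal K(F)\ge\mathbb E_{\mathbb Q}F-\operatorname{Ent}(\mathbb Q)$ then yields
$$\Lambda_\delta(s)\ge s\log((1-\delta)v+\delta)-(v-1-\log v).$$
Therefore $\Lambda(s)\ge(1+s)\log v-v+1$ for all real $s$ and all $v>0$.

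For $s>-1$, the choice $v=1+s$ gives the stated lower bound. For $s<-1$, letting $v\to0$ gives $\Lambda(s)=\infty$. Then (12) gives the limit formula when $\operatorname{ess\,inf}f<-1$. ∎

## 6. Proof of Theorem 2

Let $f=\frac14\Delta h$. Since $f\not\equiv0$ and $\int f\,dA=0$, we have $\min f=-1/t_h<0$.

For $t\ge0$ put $\Psi(t)=\int\Lambda(tf)\,dA$. By Theorem 1(c), $\Psi$ is convex and nondecreasing, finite for $t<t_h$, and infinite for $t>t_h$. Also $\Psi(t)\sim v_ht^2/2$ as $t\to0$. Thus $I_h(x)=\sup_{t\ge0}\{tx-\Psi(t)\}$.

This function is convex and $t_h$-Lipschitz. It vanishes at $0$ and is positive for $x>0$, so it is strictly increasing. Only those $t$ with $\Psi(t)\le tx$ matter in the supremum. They tend to $0$ with $x$, which gives $I_h(x)\sim x^2/(2v_h)$. Finally, $tx-\Psi(t)\le I_h(x)\le t_hx$ for every $t<t_h$, which gives $I_h(x)\sim t_hx$ at infinity.

By (3), the event in question is $E=\{X(f_r)\ge xr^2\}$. For fixed $0\le t<t_h$, Chebyshev's inequality and Theorem 1(c) give
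$$\log\mathbb P(E)\le-r^2\big(tx-\Psi(t)-o(1)\big),\tag{15}$$
uniformly in $x$. By passing to subsequences, it suffices to treat three cases.

**Case 1: $x\to0$.** Apply the second part of Theorem 3 to the weights $f_r$, with $c_r=xr^2/\sqrt{\operatorname{Var}X(f_r)}$. Its hypotheses hold by (8). It gives $\log\mathbb P(E)\sim-r^2x^2/(2v_h)$.

**Case 2: $x$ converges in $(0,\infty)$.** By monotonicity in $x$ and continuity of $I_h$, we may take $x$ fixed. The upper bound is (15).

For the lower bound, fix $\kappa>0$, $y=x+2\kappa$, $J>I_h(y)$ and $T>t_h$. The continuous functions
$$\Theta_\delta(t)=ty-\int\Lambda_\delta(tf)\,dA$$
are negative for $t<0$. For $t\ge0$ they decrease, as $\delta\downarrow0$, to $ty-\Psi(t)$. This limit is less than $J$, and equals $-\infty$ at $t=T$.

The compact sets $\{t\in[-T,T]:\Theta_\delta(t)\ge J\}$ are nested and have empty intersection, so one of them is empty. Hence Proposition 7(ii) applies for some small $\delta$, and
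$$\mathbb P\big(X_\delta(f_r)>(x+\kappa)r^2\big)\ge e^{-(J+o(1))r^2}.$$

Now apply (13) to the weight $-tf_r$, with a small fixed $t>0$. By Lemma 8, for large $r$,
$$\mathbb P\big(X(f_r)-X_\delta(f_r)<-\kappa r^2\mid\xi'\big)\le\exp\big(-t\kappa r^2+Ct^2\|f\|_2^2r^2\big)\le\tfrac12 .$$
Since $X_\delta(f_r)$ is a function of $\xi'$, it follows that $\mathbb P(E)\ge\frac12e^{-(J+o(1))r^2}$. Let $J\downarrow I_h(y)$ and then $\kappa\downarrow0$.

**Case 3: $x\to\infty$ and $x=o(r^2)$.** Letting $t\uparrow t_h$ in (15) gives the upper bound. For the lower bound we make $|\xi|$ small on a disc of radius $o(r)$ around a minimum point of $f_r$.

By stationarity of $|\xi|$, we may assume $f(0)=-1/t_h$. Fix $\varepsilon>0$ and set
$$M=(1+\varepsilon)t_hxr^2,\qquad n=\big\lceil(x/r^2)^{1/3}r^2\big\rceil,\qquad a=\frac{2M}{n(n+1)} .$$
Then $n\to\infty$, $n=o(r^2)$ and $a\to0$.

In (14) take $v_k=e^{-a(n-k)_+}$. Since $\sum_ka(n-k)_+=M$, we have $\operatorname{Ent}(\mathbb Q)\le M$.

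Let $u=-\log V\ge0$. Jensen's inequality gives $u\le\sum_ka(n-k)_+|e_k|^2$, so $\int u\,dA\le M$. On the other hand, $v_k\le e^{-a(n-k)}$ for all $k$, and therefore
$$u(z)\ge\big(an-(e^a-1)|z|^2\big)_+ .$$
The right side is supported in $\{|z|^2\le n\}$, and its integral is $a^2n^2/(2(e^a-1))\sim M$.

So $u\,dA$ has total mass $(1+o(1))M$, and all but $o(M)$ of it lies in $\{|z|\le\sqrt n\}$. Since $f$ is continuous and $\sqrt n=o(r)$,
$$\mathbb E_{\mathbb Q}X(f_r)=-\int f_r\,u\,dA=(1+o(1))\frac M{t_h}=(1+\varepsilon+o(1))\,xr^2 .$$

Under $\mathbb Q$, each $L(\xi(z))$ is distributed as $L(g)$ plus a constant. Hence $X(f_r)$ has standard deviation at most $C\int|f_r|\,dA=O(r^2)=o(xr^2)$. It follows that $\mathbb Q(E)\to1$. The standard entropy inequality
$$\mathbb Q(E)\log\frac1{\mathbb P(E)}\le\operatorname{Ent}(\mathbb Q)+\log2$$
now gives $\log\mathbb P(E)\ge-(1+\varepsilon+o(1))\,t_hxr^2$. Let $\varepsilon\downarrow0$. ∎

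## 7. Proof of Theorem 4

The notation of this section is independent of Sections 2–6.

### The process

For $x\ge0$ put
$$l(x)=\log(e+x),\qquad H(x)=\int_0^x\frac{dt}{l(t)},\qquad F=e^{-H}.$$
The function $H$ is concave and subadditive, and $H(x)\asymp x/l(x)$. Also $F''>0$ and $F(x)-F(x+1)\ge cF(x)/l(x)$.

Take a Poisson process of intervals $[u,v]$ with intensity $F''(v-u)\,du\,dv$. For $a,b\ge0$, the intervals containing $[-a,b]$ have total intensity $F(a+b)$. Let $\mathcal U$ be the union of all the intervals, and put
$$Y_t=\alpha\big(1_{\mathcal U}(t)-1+e^{-1}\big),$$
where $\alpha>0$ will be chosen small.

This process is bounded, stationary and centered, and it equals $\alpha/e$ on $\mathcal U$. Its covariance $\alpha^2e^{-2}(e^{F(|t|)}-1)$ is positive and integrable, so $0<\sigma<\infty$.

### Splittability

Let $\mathcal P_0$ be the collection of intervals $[-a,b]$ that contain $0$. Let $R_-$ and $R$ be the largest values of $a$ and of $b$ among them, both zero if $\mathcal P_0$ is empty. Then
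$$\mathbb P(R_->x)=\mathbb P(R>x)=1-e^{-F(x)}\in[F(x)/2,\,F(x)].\tag{16}$$
Put $K=\lfloor R_-\rfloor$. We shall construct a copy $R'$ of $R$ that is independent of $K$ and close to $R$.

The event $\{K=k,\ R>x\}$ occurs if no interval of $\mathcal P_0$ has $a\ge k+1$ and some interval has $k\le a<k+1$ and $b>x$. These two conditions are independent, so the event has probability at least $cF(k+x)/l(k+x)$. Taking $x=0$ and using (16),
$$cF(k)/l(k)\le\mathbb P(K=k)\le F(k).$$

The event $\{K=k\}$ depends only on the intervals with $a\ge k$. Hence
$$\mathbb P(K=k,\ R>x)\le F(k+x)+\mathbb P(K=k)\,F(x).$$
Subadditivity gives $F(x)\le F(k+x)/F(k)$. Altogether,
$$\frac c{l(k+x)}\,\frac{F(k+x)}{F(k)}\le\mathbb P(R>x\mid K=k)\le\mathbb P(R\ge x\mid K=k)\le C\,l(k)\,\frac{F(k+x)}{F(k)}.\tag{17}$$

Apply the randomized probability integral transform to $R$ conditionally on $K$. This produces a uniform variable $U$ that is independent of $K$ and lies between the two probabilities in (17), evaluated at $(k,x)=(K,R)$. Put
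$$R'=\inf\{x\ge0:\mathbb P(R>x)\le U\}.$$
Then $R'$ is a copy of $R$ independent of $K$, and $F(R')/2\le U\le F(R')$ by (16). With $n=K+R$, taking logarithms in (17) gives
$$\big|H(R')-H(n)+H(K)\big|\le C+\log l(n).$$

Since $H(n)-H(K)\ge R/l(n)$, we also have
$$0\le H(K)+H(R)-H(n)\le\int_0^n\Big(\frac1{l(t)}-\frac1{l(n)}\Big)dt=\int_0^n\frac{t\,dt}{(e+t)\,l(t)^2}\le\frac{Cn}{l(n)^2}.$$
The last two displays give $|H(R')-H(R)|\le C(1+n/l(n)^2)$.

In particular $H(R')\le C(1+n)$, so $R'\le C(1+n)^2$ and $l(R')\le Cl(n)$. By the mean value theorem,
$$|R'-R|\le C\,l(n)\Big(1+\frac n{l(n)^2}\Big)\le C(1+H(n))\le C\big(1+H(R_-)+H(R)\big).$$
By (16), the tails of $H(R_-)$ and $H(R)$ are at most $e^{-y}$. Cauchy–Schwarz then gives $\mathbb Ee^{\alpha|R'-R|}<\infty$ for small $\alpha$. Fix such an $\alpha$.

Given the variables constructed so far, sample $\mathcal P_0^-$ and $\mathcal P_0^+$ independently, as follows:

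- $\mathcal P_0^-$ has the conditional law of $\mathcal P_0$ given that $\lfloor R_-\rfloor$ takes the value $K$;
- $\mathcal P_0^+$ has the conditional law of $\mathcal P_0$ given that $R$ takes the value $R'$.

Since $K$ and $R'$ are independent and have the correct laws, $\mathcal P_0^-$ and $\mathcal P_0^+$ are independent copies of $\mathcal P_0$.

Build $Y^-$ from $\mathcal P_0^-$, the original intervals contained in $(-\infty,0)$, and a fresh copy of those contained in $(0,\infty)$. Build $Y^+$ symmetrically from $\mathcal P_0^+$, and let $Y^0=Y$. Then $Y^-$ and $Y^+$ are independent copies of $Y$. The exponent in (5) is at most $\alpha(1+|R'-R|)$, so $Y$ is splittable.

### Failure of the Gaussian asymptotics

Every bounded interval $J$ satisfies $\mathbb P(J\subset\mathcal U)\ge\frac12e^{-H(|J|)}$.

(a) Take $J$ of length $O(r)$ containing the support of $f_r$. Then
$$\mathcal K(\lambda Y(f_r))\ge\frac\alpha e\,\lambda r\int f\,dt-O\Big(\frac r{\log r}\Big).$$
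If $\lambda\log r\ge C_f$ with $C_f$ large, the right side is at least a positive constant times $\lambda r$. Dividing by $r\lambda^2$ proves (a).

(b) Let $y=c\sigma\|f\|_2\sqrt r$, so that $y=o(r)$. We can therefore choose an interval $J$ of length $O(y)$, around a maximum point of $f_r$, with $\frac\alpha e\int_Jf_r\,dt\ge2y$.

The variable $\int_{\mathbb R\setminus J}f_rY\,dt$ is centered and has variance $O(r)=o(y^2)$. So it is at least $-y$ with probability at least $\frac12$, for large $r$. This event and $\{J\subset\mathcal U\}$ are both increasing in the Poisson process, so they are positively correlated by the Harris–FKG inequality [LP, Theorem 20.4]. Hence
$$\log\mathbb P(Y(f_r)\ge y)\ge-H(|J|)-\log4\ge-O\Big(\frac{c\sqrt r}{\log r}\Big)=-o(c^2).\qquad∎$$
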